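\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\Tree}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Odd}{\mathfrak{O}}
\newcommand{\Even}{\mathfrak{E}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}

\begin{document}

\title[Subspaces and quotients of $JT$ and its duals]{Embedding James-type spaces into subspaces and quotients of $JT$ and its duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

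\begin{abstract}
Let $\B$ be the predual of the James tree space $JT$, and let $X$ be a subspace of a quotient of $\B$ or of one of its successive duals. For the odd duals, we prove that $X$ contains a complemented copy of $J^n$, $\ell_2(J)$ or $JT$ exactly when $X^{**}/X$ has dimension at least $n$, is infinite-dimensional or is non-separable, respectively. For the even duals, the same conditions characterize the presence of $(J^*)^n$, $\ell_2(J^*)$ and $\B$. Both results come from a factorization theorem for operators. In particular, every non-reflexive subspace of $JT^*$ contains $J^*$ and every non-separable one contains $\B$, which answers two questions of Argyros, Gonz\'alez and Motakis. We also determine the subspaces of $JT^*$ that contain $JT^*$, and we find almost isometric copies of $JT$ in every subspace of $JT$ with non-separable dual.
\end{abstract}

\maketitle

\section{Introduction}

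R.C. James \cite{James} built the tree space $JT$ to show that a separable Banach space without copies of $\ell_1$ can have a non-separable dual. It is the completion of the finitely supported functions on the dyadic tree $\Tree$ under the norm
\[
\|x\|=\sup\Big(\sum_{i}\Big(\sum_{t\in I_i}x(t)\Big)^2\Big)^{1/2},
\]
where $(I_i)_i$ runs over the finite families of disjoint segments. On a single branch this formula gives the quasi-reflexive space $J$. The coordinate functionals span a predual $\B$ of $JT$, and J. Lindenstrauss and C. Stegall \cite{LS} proved that $JT^*/\B$ is a non-separable Hilbert space.

What is known about the subspaces of these spaces is collected in the following recent theorem (see also the account in \cite{AM}).

\begin{theorem}[Argyros, Gonz\'alez \& Motakis \cite{AGM}]\label{th:AGM}\leavevmode
\begin{enumerate}
\item Each infinite-dimensional subspace of $JT$ or $JT^*$ contains a complemented copy of $\ell_2$.
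\item Each non-reflexive subspace of $JT$ contains a complemented copy of $J$.
\item Each subspace of $JT$ with non-separable dual contains a complemented copy of $JT$.
\end{enumerate}
\end{theorem}

Part (1) builds on \cite{James} and on a theorem of Amemiya and Ito \cite{AI}. Part (2) extends a result of A.D. Andrew \cite{An1} on subspaces of $J$. Part (3) is due to D. Apatsidis, S.A. Argyros and V. Kanellopoulos \cite{AAK}, who also gave a version for operators; an earlier result on operators fixing $JT$ is in \cite{An2}. For $JT^*$ the theorem stops at $\ell_2$, and \cite{AGM} ends with two questions: must a non-reflexive subspace of $JT^*$ contain $J^*$, and must a non-separable one contain $\B$?

We answer both questions as part of a theorem which covers quotients as well as subspaces, in all the duals of $\B$, and which adds new levels between (2) and (3). We call $JT=\B^*,\B^{***},\dots$ the \emph{odd duals} and $\B,JT^*=\B^{**},\dots$ the \emph{even duals}. Let $\Odd$ (respectively, $\Even$) be the class of spaces isomorphic to a subspace of a quotient of an odd (respectively, even) dual.

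\begin{theorem}\label{th:spaces}
Let $X$ be an infinite-dimensional space in $\Odd$ (respectively, in $\Even$).
\begin{enumerate}
\item $X$ contains a complemented copy of $\ell_2$.
\item $X$ contains a complemented copy of $J^n$ (respectively, $(J^*)^n$) if and only if $\dim X^{**}/X\ge n$.
\item $X$ contains a complemented copy of $\ell_2(J)$ (respectively, $\ell_2(J^*)$) if and only if $X^{**}/X$ is infinite-dimensional.
\item $X$ contains a copy of $JT$ (respectively, $\B$) if and only if $X^{**}/X$ is non-separable. The copy of $JT$ can be chosen complemented, and so can the copy of $\B$ if $X$ is separable.
\end{enumerate}
\end{theorem}

Each of the listed spaces belongs to the relevant class and satisfies the condition attached to it, so none of them can be replaced by a larger space. The theorem is the case $T=\Id_X$ of the next one. An operator $T:X\to Z$ induces an operator $R(T):X^{**}/X\to Z^{**}/Z$. We say that $T$ \emph{factors} a space $E$ if $CTA=\Id_E$ for some operators $A:E\to X$ and $C:Z\to E$.

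\begin{theorem}\label{th:operators}
Let $T:X\to Z$ be an operator between two spaces in $\Odd$ (respectively, in $\Even$).
\begin{enumerate}
\item $T$ factors $\ell_2$ if and only if $T$ is not compact.
\item $T$ factors $J^n$ (respectively, $(J^*)^n$) if and only if $R(T)$ has rank at least $n$.
\item $T$ factors $\ell_2(J)$ (respectively, $\ell_2(J^*)$) if and only if $R(T)$ is not compact.
\item $T$ factors $JT$ (respectively, is an isomorphism on a copy of $\B$) if and only if $R(T)$ has non-separable range. In the class $\Even$, such an operator factors $\B$ if $Z$ is separable.
\end{enumerate}
\end{theorem}

Taking for $T$ an inclusion, we obtain copies that are complemented in the ambient space, as in Theorem \ref{th:AGM}. For $JT^*$ we get the answers to the two questions, and we also decide when $\B$ can be improved to $JT^*$ itself.

\begin{theorem}\label{th:dual}
Let $X$ be a subspace of $JT^*$.
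\begin{enumerate}
\item If $X$ is not reflexive, it contains a copy of $J^*$ complemented in $JT^*$.
\item $X$ contains a copy of $\B$ if and only if $X^{**}$ is non-separable. In particular, this holds if $X$ is non-separable.
\item $X$ contains a copy of $JT^*$ if and only if it contains a weak$^*$ compact set which is not norm separable. The copy can then be chosen weak$^*$ closed and complemented in $JT^*$.
\end{enumerate}
Moreover, some subspace of $JT^*$ of density $\mathfrak c$ contains no copy of $JT^*$.
\end{theorem}

The dichotomy for basic sequences in $JT$ proved in \cite{AGM} also extends to both classes. The summing basis of the predual $J_*$ of $J$ is recalled in Section 2.

\begin{theorem}\label{th:sequences}
In a space of the class $\Odd$ (respectively, $\Even$), each seminormalized basic sequence has a subsequence with complemented closed span which is equivalent either to the basis of $\ell_2$ or to the basis of $J$ (respectively, to the summing basis of $J_*$).
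\end{theorem}

Finally, we examine two ways of sharpening Theorem \ref{th:spaces}: asking for constants close to one, and asking for a reflexive complement.

\begin{theorem}\label{th:sharp}\leavevmode
\begin{enumerate}
\item Let $Y$ be a subspace of $JT$ with non-separable dual and let $\e>0$. Then $Y$ contains a subspace which is $(1+\e)$-isomorphic to $JT$ and is the range of a weak$^*$ continuous projection on $JT$ of norm at most $1+\e$.
\item If $X\in\Odd$ and $\dim X^{**}/X=n$, then $X\simeq J^n\oplus Z$ with $Z$ reflexive. In contrast, $JT$ has subspaces $X_1,X_2$, with $X_1^{**}/X_1\simeq\ell_2$ and $X_2^{**}/X_2$ non-separable, neither of which is a quotient of $JT\oplus Z$ for any reflexive $Z$. In particular, $X_1\not\simeq\ell_2(J)\oplus Z$ and $X_2\not\simeq JT\oplus Z$.
\end{enumerate}
\end{theorem}

Section 2 fixes the notation. In Section 3 we introduce the tool that lets us treat the two classes at once, namely bilinear forms on $Y\times W$ with $Y\subset JT$ and $W\subset\B$. Section 4 deals with $\ell_2$, $J^n$ and $\ell_2(J)$, and Section 5 with $JT$ and $\B$. The method is the same in both. We write an element of the bidual as a rapidly convergent series whose terms involve finitely many branches, attach an explicit operator to each term, and use convex combinations to move the sum of these operators into the given subspace. In Section 5 this is combined with the extraction of a Cantor scheme from an uncountable biorthogonal system, an idea that goes back to Stegall \cite{St}; see \cite{Do} for general results on operators whose adjoint has non-separable range. Section 6 contains the results on $JT^*$ and the examples $X_1,X_2$.

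\section{Preliminaries}

All spaces are real, subspaces are closed, and $\N=\{0,1,\dots\}$. For a subspace $Y$ of $X$ we identify $Y^{**}$ with $Y^{\perp\perp}\subset X^{**}$. We write $f\otimes y$ for the operator $x\mapsto f(x)y$. A sequence $(x_n)_n$ is \emph{dominated} by $(y_n)_n$ if there is $c$ with $\|\sum a_nx_n\|\le c\|\sum a_ny_n\|$ for all finitely supported $(a_n)_n$. If $F$ is $\{1,\dots,n\}$ or $\{1,2,\dots\}$, then $\ell_2^F(X)$ is the $\ell_2$-sum of copies of $X$ indexed by $F$.

We need the following form of Mazur's theorem.

\begin{lemma}\label{l:mazur}
Let $Y$ be a subspace of $X$, and let $(x_m)_m\subset X$ converge weak$^*$ to $x^{**}\in X^{**}$. Let $y^{**}\in Y^{**}$ satisfy $\|x^{**}-y^{**}\|<\eta$. For every weak$^*$ neighborhood $O$ of $y^{**}$ and every $N$, there are $y\in Y\cap O$ and $x\in\operatorname{conv}\{x_m:m>N\}$ with $\|x-y\|<\eta$.
\end{lemma}
\begin{proof}
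We may take $O$ open and convex. If the claim fails, the separation theorem gives a norm-one $f\in X^*$ with $f(x_m-y)\ge\eta$ for all $m>N$ and $y\in Y\cap O$. Since $y^{**}$ lies in the weak$^*$ closure of $Y\cap O$, we get $(x^{**}-y^{**})(f)\ge\eta$, a contradiction.
\end{proof}

\subsection{The dyadic tree}
We view $\Tree$ as the set of finite $0$--$1$ sequences, ordered by extension $\preceq$. The length of $t$ is $|t|$, its immediate successors are $t0,t1$, and its immediate predecessor is $t^-$. The set of branches is the Cantor set $\Gamma=\{0,1\}^\N$, and $\s|n$ is the node of length $n$ on $\s\in\Gamma$. A number $N$ \emph{separates} a set of branches if $\s\mapsto\s|N$ is injective on that set.

A segment is a set $I=\{u:s\preceq u\preceq t\}$, and $I^*(x)=\sum_{u\in I}x(u)$. The \emph{cone} above $s$ is $\{t:t\succeq s\}$. A set of nodes is \emph{convex} if it contains every segment whose endpoints it contains. The definition of the norm of $JT$ gives
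\begin{align}
\Big\|\sum_i x_i\Big\|^2&=\sum_i\|x_i\|^2&&\text{if the $x_i$ are supported in disjoint cones},\label{eq:cones}\\
\sum_i\|x|_{S_i}\|^2&\le\|x\|^2&&\text{if the $S_i$ are disjoint convex sets}.\label{eq:convex}
\end{align}

\subsection{The spaces $\B$, $JT$ and their duals}
Let $(e_t)_t$ be the basis of $JT$, so that $\B=[e_t^*:t\in\Tree]$ and $\B^*=JT$. We put $p_t=\sum_{s\preceq t}e_s^*$. The projection onto the nodes of length at most $n$, on $JT$ or on $JT^*$, is denoted by $P_n$. Each branch defines
\[
\s^*=w^*\text{-}\lim_n p_{\s|n}\in JT^*,\qquad \s^{**}=w^*\text{-}\lim_n e_{\s|n}\in JT^{**}.
\]
For finitely supported $k\in\ell_2(\Gamma)$ we write $\widehat k=\sum_\s k(\s)\s^*$. We use two classical theorems.

\begin{theorem}[\cite{LS}]\label{th:LS}
The formula $Vf=(\s^{**}(f))_{\s\in\Gamma}$ defines an operator $V:JT^*\to\ell_2(\Gamma)$ with kernel $\B$, which induces an isometry of $JT^*/\B$ onto $\ell_2(\Gamma)$. Hence $JT^{**}=JT\oplus\ell_2(\Gamma)$, where $h\in\ell_2(\Gamma)$ acts by $h(f)=\langle h,Vf\rangle$ and has norm $\|h\|_2$.
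\end{theorem}

Since $V\widehat k=k$, each $f\in JT^*$ lies in the closed span of $\B$ and $\{\s^*:\s\in\supp Vf\}$.

\begin{theorem}[\cite{James,AI}]\label{th:AI}
The space $JT$ does not contain $\ell_1$, and each normalized weakly null sequence in $JT$ has a subsequence equivalent to the basis of $\ell_2$.
\end{theorem}

By Theorem \ref{th:LS}, every odd dual is isomorphic to $JT\oplus H$, and every even dual other than $\B$ is isomorphic to $JT^*\oplus H$, with $H$ a Hilbert space. The lifting $\Lambda$ in the next proof is the one used in \cite[Section 3]{AGM}.

\begin{lemma}\label{l:separable}
Separable subspaces of odd duals embed into $JT$, and separable subspaces of even duals embed into $\B$.
\end{lemma}
\begin{proof}
Using the cone above the node $0$ and an infinite antichain above the node $1$, we see that $JT\oplus\ell_2$ embeds into $JT$ and $\B\oplus\ell_2$ into $\B$. It remains to embed $V^{-1}(\ell_2(\Delta))$ into $\B$ for each countable $\Delta\subset\Gamma$.

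Delete from each branch in $\Delta$ a finite initial part, so that the remaining tails are disjoint. By \eqref{eq:convex}, sending each unit vector to the sum functional of the corresponding tail defines a contraction $\Lambda:\ell_2(\Delta)\to JT^*$ with $V\Lambda=\Id$. Let $\Theta$ be the weak$^*$ continuous isometry of $JT^*$ into itself which moves the coordinate at $t$ to the node $0t$. Let $\Psi:\ell_2(\Delta)\to\B$ be an isometric embedding whose range is supported above the node $1$. Then
\begin{equation}\label{eq:iota}
\iota g=\Theta(g-\Lambda Vg)+\Psi Vg
\end{equation}
is the required embedding.
\end{proof}

\subsection{The spaces $J$ and $J_*$}
The norm of $J$ is given by the same formula as that of $JT$, with intervals of $\N$ in place of segments. Its basis is $(e_n)_n$ and its predual is $J_*=[e_n^*:n\in\N]$. The \emph{summing basis} of $J_*$ is $p_n=e_0^*+\dots+e_n^*$, with biorthogonal functionals $e_n-e_{n+1}$. Let $p_\infty\in J^*$ and $e_\infty\in J^{**}$ be the weak$^*$ limits of $(p_n)_n$ and $(e_n)_n$. Then $J^*=J_*\oplus\R p_\infty$ and $J^{**}=J\oplus\R e_\infty$. The shift shows that $J_*\simeq J_*\oplus\R\simeq J^*$.

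A \emph{weight} is a finitely supported probability $\mu$ on $\N$. We regard it as the vector $\sum\mu(n)e_n\in J$, and we put $p_\mu=\sum\mu(n)p_n$ and $P_\mu=\sum\mu(n)P_n$. If $\mu_0,\mu_1,\dots$ have successive supports, then
\begin{equation}\label{eq:weights}
e_n\mapsto\mu_n\quad\text{and}\quad p_n\mapsto p_{\mu_n}\quad\text{define contractions on $J$ and on $J_*$}.
\end{equation}
For point masses this is immediate, since the adjoint of the second map takes sums over successive intervals. The general case follows by averaging.

For finitely supported $h\in\ell_2(\Gamma)$ and for $f\in JT^*$ we define
\[
U_h:J\to JT,\quad U_he_n=\sum_\s h(\s)e_{\s|n},\qquad\quad \Pi_f:J_*\to\B,\quad \Pi_fp_n=P_nf.
\]
Then $U_he_n\to h$ and $P_nf\to f$ in the weak$^*$ topologies. By \eqref{eq:cones}, $\|U_hx\|=\|h\|\,\|x\|$ if $N$ separates $\supp h$ and $x$ is supported in $[N,\infty)$. We also have $\|\Pi_f\|\le\|f\|$. Indeed, the sum of the coordinates of $\Pi_f^*x$ over an interval is $f(x|_S)$, where $S$ is the convex set of nodes whose length lies in that interval, and \eqref{eq:convex} applies.

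\section{The quotient $X^{**}/X$ and bilinear forms}

In this section we prepare the reduction of Theorem \ref{th:operators} to subspaces of $JT$ and $\B$. Note that the dual of a space in one of the classes $\Odd,\Even$ belongs to the other.

\subsection{The quotient $X^{**}/X$}
Write $R(X)=X^{**}/X$, and recall that $R(T)=0$ exactly when $T$ is weakly compact. The functor $R$ preserves short exact sequences \cite{Yang} (see also \cite[Section 1]{GST}). Thus it preserves isomorphic embeddings and surjections, and it turns an inclusion with reflexive quotient into an isomorphism. Also, $u+X^*\mapsto u-u|_X$ is an isomorphism of $R(X^*)$ onto $X^\perp=R(X)^*$. It follows that $R(X)$ is isomorphic to a Hilbert space for all $X\in\Odd\cup\Even$.

For subspaces $Y\subset JT$ and $W\subset\B$, we identify $R(Y)$ and $R(W)$, up to equivalent norms, with the closed subspaces
\[
H_Y=\{h\in\ell_2(\Gamma):y+h\in Y^{**}\text{ for some }y\in JT\},\qquad H_W=V(W^{**})
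\]
of $\ell_2(\Gamma)$.

\begin{lemma}\label{l:cover}
Let $X\in\Odd$ (respectively, $X\in\Even$). There is an operator $q$ from a subspace of $JT$ (respectively, of $\B$) into $X$ such that $R(q)$ is onto. We may also require that a given bounded sequence in $X$ be the image under $q$ of a bounded sequence.
\end{lemma}
\begin{proof}
There is a surjection $q:X_1\to X$, where $X_1$ is a subspace of a dual $G$ of the right parity. The space $G$ has a separable subspace $G_0$ with $G/G_0$ reflexive. Choose a separable subspace $X_0\subset X_1$ which contains a bounded lifting of the given sequence and satisfies $\dist(g,X_0)=\dist(g,X_1)$ for all $g\in G_0$. For $x_1\in X_1$, $x_0\in X_0$ and $g\in G_0$ we have
\[
\dist(x_1,X_0)\le\|x_1-x_0-g\|+\dist(g,X_0)\le2\|x_1-x_0-g\|.
\]
Hence $X_1/X_0$ embeds into the reflexive space $G/\overline{G_0+X_0}$, and so $R(q|_{X_0})$ is onto. Now apply Lemma \ref{l:separable} to $X_0$.
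\end{proof}

\subsection{Bilinear forms}
Let $\beta$ be a bounded bilinear form on a product $Y\times W$ of Banach spaces. We extend it in either variable by weak$^*$ continuity, setting $\beta(y,w^{**})=w^{**}(\beta(y,\cdot))$ and $\beta(y^{**},w)=y^{**}(\beta(\cdot,w))$. The difference of the two Arens extensions of $\beta$ is
\[
\partial\beta(y^{**},w^{**})=y^{**}\big(\beta(\cdot,w^{**})\big)-w^{**}\big(\beta(y^{**},\cdot)\big).
\]
It vanishes if $y^{**}\in Y$ or $w^{**}\in W$, so it is a bounded form on $R(Y)\times R(W)$. When we speak of the rank, compactness or range of $\partial\beta$, we refer to the associated operator $R(Y)\to R(W)^*$. The following facts are direct from the definition.
\begin{enumerate}
\item[a)] $\partial\big(\beta(A\,\cdot,D\,\cdot)\big)=\partial\beta\big(R(A)\,\cdot,R(D)\,\cdot\big)$ for operators $A$ into $Y$ and $D$ into $W$.
\item[b)] Interchanging the variables of $\beta$ interchanges those of $\partial\beta$ and changes its sign.
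\item[c)] If $\beta(y,w)=(Ty)(w)$ with $T:Y\to W^*$, then the operator of $\partial\beta$ is $R(T)$ followed by the isomorphism $R(W^*)\to R(W)^*$.
\end{enumerate}

\begin{definition}
The form $\beta$ \emph{reproduces} a Banach space $E$ if there are operators $A:E^*\to Y$ and $D:E\to W$ with $\beta(Ax,Du)=x(u)$ for all $x\in E^*$ and $u\in E$.
\end{definition}

From now on, $Y$ denotes a subspace of $JT$ and $W$ a subspace of $\B$.

\section{Complemented copies of $\ell_2$, $J^n$ and $\ell_2(J)$}

In this section we treat the first three levels of Theorem \ref{th:operators}, and we prove Theorem \ref{th:sequences}.

\subsection{Copies of $\ell_2$}
Once the next lemma is available, the argument of \cite[Section 4]{AGM} applies.

\begin{lemma}\label{l:upper}
Let $X\in\Odd\cup\Even$. Each bounded sequence in $X$ has a weakly Cauchy subsequence, and each weakly null sequence has a subsequence dominated by the basis of $\ell_2$.
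\end{lemma}
\begin{proof}
For $JT$ this follows from Theorem \ref{th:AI} and Rosenthal's $\ell_1$ theorem. For $\B$ it follows from the separability of $\B^*$, a gliding hump argument and \eqref{eq:convex}.

In general, Lemma \ref{l:cover} lets us assume, after passing to a subsequence, that $x_n=qy_n$ with $(y_n)_n$ weakly Cauchy in a subspace of $JT$ or $\B$. This gives the first claim. If $(x_n)_n$ is weakly null, choose $y_n'\in\operatorname{conv}\{y_m:m\ge n\}$ with $\|qy_n'\|<2^{-n}$. Then $(y_n-y_n')_n$ is weakly null, so a subsequence is dominated by the basis of $\ell_2$. The same is then true of $x_n=q(y_n-y_n')+qy_n'$.
\end{proof}

\begin{proposition}\label{p:l2}
Let $T:X\to Z$ be an operator with $X,Z\in\Odd\cup\Even$, and let $(x_n)_n$ be weakly null with $\inf_n\|Tx_n\|>0$. Then $CTA=\Id_{\ell_2}$ for some operators $A,C$, where $A$ maps the basis of $\ell_2$ to a subsequence of $(x_n)_n$. Hence every non-compact $T$ factors $\ell_2$.
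\end{proposition}
\begin{proof}
We may assume that $(x_n)_n$ is dominated by the basis of $\ell_2$, that $(Tx_n)_n$ is basic, and that it has a weakly Cauchy biorthogonal sequence $(z_n^*)_n$ in $Z^*$. The functionals $u_n^*=z_{2n}^*-z_{2n+1}^*$ are weakly null, so a subsequence $(u_{n_j}^*)_j$ is dominated by the basis of $\ell_2$. Put $A(a_j)_j=\sum a_jx_{2n_j}$ and $Cz=(u_{n_j}^*(z))_j$. If $T$ is not compact, a sequence $(x_n)_n$ as in the statement exists by the first part of Lemma \ref{l:upper}.
\end{proof}

\begin{corollary}
All spaces in $\Odd\cup\Even$ are subprojective and superprojective.
\end{corollary}
\begin{proof}
Apply Proposition \ref{p:l2} to an inclusion $T$ and consider the projection $TAC$, or to a quotient map $T$ and consider the projection $ACT$.
\end{proof}

\subsection{Lifting vectors of $\ell_2(\Gamma)$}
We say that $A:J\to Y$ \emph{lifts} $h\in H_Y$ if $R(A)(e_\infty+J)=h$, and that $D:J_*\to W$ \emph{lifts} $k\in H_W$ if $R(D)(p_\infty+J_*)=k$.

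\begin{lemma}\label{l:lift}
Let $\e>0$, $N\in\N$, $h\in H_Y$ and $k\in H_W$. Let $h',k'\in\ell_2(\Gamma)$ be finitely supported, with $\|h-h'\|<\e$ and $\|k-k'\|<\e$.
\begin{enumerate}
\item[a)] There are a lifting $A$ of $h$ and an operator $L$ on $J$, with $\|L\|\le2$ and range supported in $(N,\infty)$, such that $\|A-U_{h'}L\|\le10\e$.
\item[b)] There are a lifting $D$ of $k$ and an operator $L$ on $J_*$, with $\|L\|\le1$ and range supported in $(N,\infty)$, such that $\|D-\Pi_{\widehat{k'}}L\|\le4\e$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Take $y\in JT$ with $y+h\in Y^{**}$. Write $h=\sum_{i\ge0}h^i$ with $h^0=h'$, each $h^i$ finitely supported, and $\|h-\sum_{i\le n}h^i\|<2^{-n}\e$. Then $\sum_{i\ge1}\|h^i\|\le3\e$. Lemma \ref{l:mazur} gives vectors $y_n\in Y$ and successive weights $\mu_n$, where $\mu_n$ is supported beyond $N$ and beyond a number separating $\supp h^n$, such that
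\[
y_n=y+\sum_{i\le n}U_{h^i}\mu_n+z_n,\qquad\|z_n\|<2^{-n}\e.
\]
Put $A_ie_n=U_{h^i}\mu_n$ for $n\ge i$ and $A_ie_n=0$ for $n<i$. By \eqref{eq:weights}, $\|A_i\|\le\|h^i\|$. Hence
\[
\widetilde A=p_\infty\otimes y+\sum_iA_i+\sum_ne_n^*\otimes z_n
\]
is bounded and maps $e_n$ to $y_n$. Moreover $y_n\to y+h$ weak$^*$, because $A_ie_n\to h^i$ weak$^*$ for each $i$.

The operator $Se_n=e_{n+1}-e_0$ has norm at most $2$, and $p_\infty\circ S=0$. So $A=\widetilde AS$ lifts $h$ and $\|A-A_0S\|\le2(3\e+2\e)$. Finally, $A_0S=U_{h'}L$ with $Le_n=\mu_{n+1}-\mu_0$.

b) Take $f\in W^{**}$ with $Vf=k$, and write $f=b+\widehat{k'}+g$ with $b\in\B$ finitely supported and $\|g\|<\e$. Increasing $N$, we may assume that $P_Nb=b$. Lemma \ref{l:mazur} gives $w_n\in W$ and successive weights $\mu_n$, supported beyond $N$, with $\|w_n-P_{\mu_n}f\|<2^{-n}\e$. Put
\[
De_n^*=w_{n+1}-w_n,\qquad Le_n^*=p_{\mu_{n+1}}-p_{\mu_n}.
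\]
Then $\|L\|\le1$ by \eqref{eq:weights}, $\|D-\Pi_fL\|\le3\e$, $\Pi_bL=0$ and $\|\Pi_gL\|\le\e$. Since $Dp_n=w_{n+1}-w_0$ converges weak$^*$ to $f-w_0$, the operator $D$ lifts $k$.
\end{proof}

To lift a whole sequence we need upper $\ell_2$-estimates. In $JT$ this takes some care, because one segment can meet many disjoint tails of branches.

\begin{proposition}\label{p:lift}
Let $(h_j)_{j\ge1}\subset H_Y$ and $(k_j)_{j\ge1}\subset H_W$ be weakly null. After passing to a common subsequence, there are liftings $A_j$ of $h_j$ and $D_j$ of $k_j$ such that $(x_j)_j\mapsto\sum_jA_jx_j$ is bounded on $\ell_2(J)$ and $(u_j)_j\mapsto\sum_jD_ju_j$ is bounded on $\ell_2(J_*)$.
\end{proposition}
\begin{proof}
Both conclusions pass to subsequences, so we treat them separately.

We may assume that $\|h_j-h_j'\|<2^{-j}$, where the $h_j'$ have finite disjoint supports $\Gamma_j$ and norms bounded by some $c$. We may also assume that the measures $m_j=\sum_\s h_j'(\s)^2\delta_\s$ converge weak$^*$ to a measure $m$ on the compact space $\Gamma$. Since the $\Gamma_j$ are disjoint, $m(\Gamma_j)\to0$. Passing to a further subsequence, we find $N_1<N_2<\cdots$ such that $N_j$ separates $\Gamma_j$ and the clopen sets $O_j=\{\tau:\tau|N_j=\s|N_j\text{ for some }\s\in\Gamma_j\}$ satisfy
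\begin{equation}\label{eq:mass}
m_l(O_j)<4^{-j}\qquad(l>j).
\end{equation}
Indeed, we select the $j$th term with $m(\Gamma_j)<4^{-j}$, then $N_j$ with $m(O_j)<4^{-j}$, and then discard finitely many of the later terms.

For $\tau\in\Gamma_l$, let $d(\tau)$ be the largest $j<l$ with $\tau\in O_j$, and put $d(\tau)=0$ if there is none. Suppose that $\s\in\Gamma_j$ and $\tau\in\Gamma_l$ are distinct, $j\le l$, and the nodes $\s|N_j$ and $\tau|N_l$ are comparable. Then $j<l$ and $\tau\in O_j$, so $d(\tau)\ge j>d(\s)$. Thus the cones above the nodes $\tau|N_l$ with a fixed value of $d(\tau)$ are disjoint. If $x_l\in J$ is supported in $(N_l,\infty)$, then \eqref{eq:cones} and \eqref{eq:mass} give
\begin{align*}
\Big\|\sum_lU_{h_l'}x_l\Big\|&\le\sum_{i\ge0}\Big(\sum_lm_l\{\tau\in\Gamma_l:d(\tau)=i\}\,\|x_l\|^2\Big)^{1/2}\\
&\le(c+1)\Big(\sum_l\|x_l\|^2\Big)^{1/2}.
\end{align*}
Hence the operators given by Lemma \ref{l:lift}(a), with $\e=2^{-j}$ and $N=N_j$, are as required.

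For the second sequence we assume likewise that $\|k_j-k_j'\|<2^{-j}$ and $\|k_j'\|\le c$, where the $k_j'$ have finite disjoint supports $\Gamma_j$. Let $N_j$ separate $\Gamma_1\cup\dots\cup\Gamma_j$. The tails $S_\s=\{\s|n:n>N_j\}$, for $\s\in\Gamma_j$ and $j\ge1$, are disjoint. If $u_j\in J_*$ is supported in $(N_j,\infty)$ and $x\in JT$, then by \eqref{eq:convex}
\[
\Big|\sum_j(\Pi_{\widehat{k_j'}}u_j)(x)\Big|\le\sum_j\sum_{\s\in\Gamma_j}|k_j'(\s)|\,\|u_j\|\,\|x|_{S_\s}\|\le c\Big(\sum_j\|u_j\|^2\Big)^{1/2}\|x\|.
\]
We conclude with Lemma \ref{l:lift}(b).
\end{proof}

\subsection{Copies of $J^n$ and $\ell_2(J)$}
The next lemma removes a weakly compact error. For related arguments see \cite{Ca} and \cite[Proposition 2.8]{GST}.

\begin{lemma}\label{l:diagonal}
Let $G$ be an operator on $\ell_2^F(J)$ with matrix entries $\delta_{ij}\Id+K_{ji}$, where each $K_{ji}$ is weakly compact. There are operators $A'$ on $\ell_2^F(J)$ and $D'$ on $\ell_2^F(J_*)$ with $(D')^*GA'=\Id$.
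\end{lemma}
\begin{proof}
Since $(e_n)_n$ is weakly Cauchy, $K_{ji}e_n=z^{ji}+x_n^{ji}$ with $z^{ji}\in J$ and $(x_n^{ji})_n$ weakly null. We choose inductively numbers $n_r$ and consecutive finite intervals $I_r\ni n_r$ partitioning $\N$, with the following property. For $i,j\le r$, the number $|p_\infty(x_{n_r}^{ji})|$ and the norms of the parts of $x_{n_r}^{ji}$ before and after $I_r$ are all less than $2^{-r}$. At step $r$ we first take $n_r$ large and then take $\max I_r$ large.

The contractions $Se_r=e_{n_r}$ and $Qx=\sum_rI_r^*(x)e_r$ satisfy $QS=\Id$, and $\|Qx_{n_r}^{ji}\|\le5\cdot2^{-r}$ for $r\ge i,j$. Hence
\[
K_{ji}':=QK_{ji}S=p_\infty\otimes Qz^{ji}+\sum_re_r^*\otimes Qx_{n_r}^{ji},
\]
and the series converges absolutely.

Now put $S_Ne_r=e_{N+1+r}-e_N$ and $Q_Nx=\sum_rx(N+1+r)e_r$. Then $Q_NS_N=\Id$, $\|S_N\|\le2$ and $\|Q_N\|\le1$. Since $Q_N\to0$ pointwise and $p_\infty\circ S_N=0$, the formula for $K_{ji}'$ shows that $\|Q_NK_{ji}'\|\to0$ and $\|K_{ji}'S_N\|\to0$. Choose $N_j$ so that $\|Q_{N_j}K_{ji}'\|$ and $\|K_{ij}'S_{N_j}\|$ are less than $8^{-j}$ for $i\le j$. Then
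\[
G'=\Big(\bigoplus_jQ_{N_j}Q\Big)G\Big(\bigoplus_iSS_{N_i}\Big)
\]
satisfies $\|G'-\Id\|\le\sum_{j\ge1}4j8^{-j}<1$. The left factor is the adjoint of an operator $D'$ on $\ell_2^F(J_*)$. We take $A'=(\bigoplus_iSS_{N_i})(G')^{-1}$.
\end{proof}

\begin{proposition}\label{p:J}
Let $\beta$ be a bounded bilinear form on $Y\times W$. If $\partial\beta$ has rank at least $n$, then $\beta$ reproduces $J_*^n$. If $\partial\beta$ is not compact, then $\beta$ reproduces $\ell_2(J_*)$.
\end{proposition}
\begin{proof}
In the first case let $F=\{1,\dots,n\}$, choose $h_i\in H_Y$ and $k_j\in H_W$ with $\partial\beta(h_i,k_j)=\delta_{ij}$, and lift them by Lemma \ref{l:lift}.

In the second case let $F=\{1,2,\dots\}$, and write $\partial\beta(h,k)=\langle Mh,k\rangle$ with $M:H_Y\to H_W$. This operator is bounded below on an infinite-dimensional subspace, in which we choose an orthonormal sequence $(h_j)_j$ with the $Mh_j$ pairwise orthogonal. The vectors $k_j=Mh_j/\|Mh_j\|^2$ are weakly null, and $\partial\beta(h_i,k_j)=\delta_{ij}$. We lift a subsequence by Proposition \ref{p:lift}.

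In both cases we obtain $A:\ell_2^F(J)\to Y$ and $D:\ell_2^F(J_*)\to W$, with components $A_i$ and $D_j$. Define $G$ on $\ell_2^F(J)$ by $(Gx)(u)=\beta(Ax,Du)$. Its $(j,i)$ entry corresponds to the form $\beta_{ji}=\beta(A_i\,\cdot,D_j\,\cdot)$, and $\partial\beta_{ji}(e_\infty,p_\infty)=\delta_{ij}$. For the duality form on $J\times J_*$ the corresponding value is $1$. As $R(J)$ and $R(J_*)$ are one-dimensional, the entry differs from $\delta_{ij}\Id$ by a weakly compact operator. By Lemma \ref{l:diagonal}, the operators $AA'$ and $DD'$ are as required.
\end{proof}

\subsection{Basic sequences}
Here we use the following result from \cite[Section 5]{AGM}: in $J$ and in $JT$, a weakly Cauchy sequence without a weak limit has a subsequence which is equivalent to the basis of $J$ and spans a complemented subspace.

\begin{proof}[Proof of Theorem \ref{th:sequences}]
Let $(x_n)_n$ be a seminormalized basic sequence in $X$. By Lemmas \ref{l:cover} and \ref{l:upper}, we may assume that $x_n=qy_n$ with $(y_n)_n$ weakly Cauchy in a subspace of $JT$ or of $\B$. If $(x_n)_n$ converges weakly, then it is weakly null and Proposition \ref{p:l2} applies. So let $x_n\to x^{**}\in X^{**}\setminus X$ weak$^*$.

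Suppose that $X\in\Odd$. By the result just quoted, we may assume that $(y_n)_n$, and hence every subsequence of $(x_n)_n$, is dominated by the basis of $J$. Take $q':W\to X^*$ with $R(q')$ onto, and put $\beta(x,w)=(q'w)(x)$. By facts (a) and (c) of Section 3 the operator of $\partial\beta$ is injective, so $\partial\beta(x^{**},k)\ne0$ for some $k\in H_W$. Let $D$ lift $k$, and define $C:X\to J$ by $(Cx)(u)=\beta(x,Du)$. Then $C^{**}x^{**}\notin J$. Therefore a subsequence $(Cx_{n_r})_r$ is equivalent to the basis of $J$ and has complemented span. So the operator $e_r\mapsto x_{n_r}$ from $J$ to $X$ has a left inverse, as required.

Suppose that $X\in\Even$, and let $f\in JT^*$ be the weak$^*$ limit of $(y_n)_n$. Since $\|\sum a_r(e_r-e_{r+1})\|_J\le2\|a\|_2$, the basis of $\ell_2$ is dominated by $(p_r)_r$. The sequence $(y_n-\Pi_fp_n)_n$ is weakly null. By Lemma \ref{l:upper} and \eqref{eq:weights}, we may therefore assume that every subsequence of $(x_n)_n$ is dominated by $(p_r)_r$.

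Arguing as before, now with Lemma \ref{l:lift}(a) and $J^*\simeq J_*$, we find $C:X\to J_*$ such that $z_n=Cx_n$ converges weak$^*$ to $b+p_\infty$ for some $b\in J_*$. Given $\e>0$, choose increasing sequences $(m_s)_s$ and $(n_r)_r$, in the order $m_0,n_0,m_1,n_1,\dots$, so that
\begin{gather*}
|b(e_{m_s})|<2^{-s}\e,\qquad |(z_{n_r}-b)(e_{m_s})|<2^{-s}\e\quad(r<s),\\
\sum_{s\le r}|(z_{n_r}-b)(e_{m_s})-1|<2^{-r}\e.
\end{gather*}
The contraction $Sz=\sum_sz(e_{m_s})e_s^*$ on $J_*$ satisfies $\|Sb\|\le2\e$ and $\|Sz_{n_r}-Sb-p_r\|\le2^{1-r}\e$. Since $p_r(e_0)=1$ and $\|e_r-e_{r+1}\|\le2$, the operator $p_r\mapsto SCx_{n_r}$ is within $10\e$ of the identity. Taking $\e<1/10$, we see that $p_r\mapsto x_{n_r}$ has a left inverse.
\end{proof}

\section{Complemented copies of $JT$ and $\B$}

In this section we show that a bounded bilinear form $\beta$ on $Y\times W$ reproduces $\B$ whenever $\partial\beta$ has non-separable range. We then complete the proof of Theorem \ref{th:operators}.

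\subsection{Operators induced by tree embeddings}

\begin{lemma}\label{l:tree}
Let $a\in\R^m$, and let $\phi:\{1,\dots,m\}\times\Tree\to\Tree$ satisfy
\begin{equation}\label{eq:embedding}
\phi(i,s)\preceq\phi(j,t)\iff i=j\text{ and }s\preceq t.
\end{equation}
\begin{enumerate}
\item[a)] The map $e_t\mapsto\sum_ia_ie_{\phi(i,t)}$ has norm at most $\|a\|_2$ on $JT$.
\item[b)] The map given by $e_\emptyset^*\mapsto0$ and $e_t^*\mapsto\sum_ia_i(p_{\phi(i,t)}-p_{\phi(i,t^-)})$ for $t\ne\emptyset$ has norm at most $\sqrt2\|a\|_2$ on $\B$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cones $S_i$ above the nodes $\phi(i,\emptyset)$ are disjoint. Under $\phi(i,\cdot)$, the non-empty preimages of disjoint segments are disjoint segments. So (a) follows from \eqref{eq:cones}.

For (b), put $I(i,t)=\{u:\phi(i,t^-)\prec u\preceq\phi(i,t)\}$. The adjoint of our map is $\sum_ia_i\Phi_i$, where $\Phi_ix=\sum_{t\ne\emptyset}I(i,t)^*(x)e_t$. If $I(i,s)$ meets $I(i,t)$, then $s^-\prec t$ and $t^-\prec s$ by \eqref{eq:embedding}, so $s^-=t^-$. Thus each node lies in at most two of these sets.

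Given finitely many disjoint segments $I\subset\Tree\setminus\{\emptyset\}$, the sets $\bigcup_{t\in I}I(i,t)$ are therefore segments in $S_i$ which cover each node at most twice. List them by increasing length of their first nodes. If one of them meets an earlier one, then its first node lies in that earlier one. So each meets at most one earlier segment, and the list splits into two disjoint families. It follows that $\|\Phi_ix\|^2\le2\|x|_{S_i}\|^2$. We conclude by the Cauchy--Schwarz inequality and \eqref{eq:convex}.
\end{proof}

\subsection{Uncountable biorthogonal systems}

\begin{definition}\label{d:system}
A \emph{system for $\beta$} is an uncountable family $(h_\xi,f_\xi)_{\xi\in\Xi}$ such that:
\begin{enumerate}
\item[a)] $h_\xi\in Y^{**}\cap\ell_2(\Gamma)$, and the $h_\xi$ have disjoint supports;
\item[b)] $f_\xi\in W^{**}\subset JT^*$, and the $Vf_\xi$ have disjoint supports;
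\item[c)] $\beta(h_\xi,w)=0$ for all $w\in W$;
\item[d)] $h_\xi(\beta(\cdot,f_\zeta))=\delta_{\xi\zeta}$ for all $\xi,\zeta\in\Xi$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:system}
If $\partial\beta$ has non-separable range, then $\beta$ has a system with $\|h_\xi\|=1$ for all $\xi$.
\end{lemma}
\begin{proof}
Call a subspace of a Hilbert space \emph{large} if it is the common kernel of countably many functionals. By hypothesis, $\partial\beta$ does not vanish on any product of large subspaces of $H_Y$ and $H_W$.

The map $H_Y\to JT/Y$ which sends $h$ to $y+Y$, where $y+h\in Y^{**}$, is well defined and bounded. Its kernel $Y^{**}\cap\ell_2(\Gamma)$ is large because $JT/Y$ is separable. As $W$ is separable, the subspace
\[
H=\{h\in Y^{**}\cap\ell_2(\Gamma):\beta(h,w)=0\text{ for all }w\in W\}
\]
is also large in $H_Y$.

We choose $h_\xi\in H$ and $k_\xi\in H_W$ by induction on $\xi<\omega_1$. We require, for all $\zeta<\xi$, that $h_\xi$ vanish on $\supp h_\zeta$, that $k_\xi$ vanish on $\supp k_\zeta$, and that $\partial\beta(h_\xi,k_\zeta)=\partial\beta(h_\zeta,k_\xi)=0$. These conditions define large subspaces, so we can also arrange that $\|h_\xi\|=1$ and $\partial\beta(h_\xi,k_\xi)=1$. Take $f_\xi\in W^{**}$ with $Vf_\xi=k_\xi$. Since $h_\xi\in H$, we have $h_\xi(\beta(\cdot,f_\zeta))=\partial\beta(h_\xi,k_\zeta)=\delta_{\xi\zeta}$.
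\end{proof}

The following proposition is the main construction of the paper.

\begin{proposition}\label{p:main}
Let $(h_\xi,f_\xi)_{\xi\in\Xi}$ be a system for $\beta$, and let $\e>0$. There are operators $A:JT\to Y$ and $D:\B\to W$ with the following properties.
\begin{enumerate}
\item $\beta(Ax,Db)=x(b)$ for $x\in JT$ and $b\in\B$, and $A$ is weak$^*$ continuous as an operator on $JT$.
\item For every $\s\in\Gamma$, $D^{**}\s^*$ is the weak$^*$ limit of a sequence in $\{f_\xi:\xi\in\Xi\}$.
\item If $\|h_\xi\|=1$ for all $\xi$, then $\|A\|\le1+\e$, and $CA=\Id$ for a weak$^*$ continuous operator $C$ on $JT$ with $\|C\|\le1+\e$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $0<\eta<1/72$, to be taken small at the end, and put $\eta_n=8^{-n}\eta$. Passing to an uncountable subfamily, we assume that the $f_\xi$ are uniformly bounded.

\smallskip
\emph{Step 1: finite approximations.} Write $h_\xi=\sum_nh_\xi^n$ and $f_\xi=\sum_nf_\xi^n$, where $f_\xi^n=b_\xi^n+\widehat{k_\xi^n}$. Here $h_\xi^n,k_\xi^n\in\ell_2(\Gamma)$ and $b_\xi^n\in\B$ are finitely supported with rational coordinates, $\supp h_\xi^n\subset\supp h_\xi$ and $\supp k_\xi^n\subset\supp Vf_\xi$. We choose them so that the partial sums satisfy
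\[
\|h_\xi-h_\xi^{\le n}\|<\eta_n,\qquad\|f_\xi-f_\xi^{\le n}\|<\eta_n.
\]
In particular, $\|h_\xi^n\|$ and $\|f_\xi^n\|$ are less than $2\eta_{n-1}$ for $n\ge1$.

List the support of each $h_\xi^j$ and each $k_\xi^j$ in lexicographic order. The \emph{$(n,N)$-type} of $\xi$ consists of the following data for all $j\le n$: the vector $b_\xi^j$, the lists of non-zero coordinates of $h_\xi^j$ and $k_\xi^j$, and the lists of nodes $\s|N$ as $\s$ runs through their supports. There are only countably many types.

Give $\Xi$ the coarsest topology for which all the type maps are locally constant and $\xi\mapsto f_\xi$ is weak$^*$ continuous. This topology is second countable. After removing countably many points, we may assume that every non-empty open set is uncountable.

\smallskip
\emph{Step 2: the Cantor scheme.} We construct integers $N_0<N_0'<N_1<N_1'<\cdots$. For each node $t$, with $n=|t|$, we also construct an open set $O_t\subset\Xi$, a point $\xi_t\in O_t$, weights $\mu_t,\nu_t$ supported in $(N_n,N_n']$, and vectors $y_t\in Y$, $w_t\in W$. They satisfy the following conditions.
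\begin{enumerate}
\item[(i)] $O_t\subset O_{t^-}$ for $t\neq\emptyset$, and the points $\xi_t$, $|t|=n$, are distinct.
\item[(ii)] $N_n$ separates the union of the supports of the vectors $h_{\xi_t}^j$ and $k_{\xi_t}^j$ with $j\le n$ and $|t|=n$. For the same $j$ and $t$, $P_{N_n}b_{\xi_t}^j=b_{\xi_t}^j$.
\item[(iii)] $\|y_t-U_{h_{\xi_t}^{\le n}}\mu_t\|<\eta_n$ and $\|w_t-P_{\nu_t}f_{\xi_t}^{\le n}\|<\eta_n$.
\item[(iv)] $|\beta(y_t,w_s)|<\eta_n$ if $|s|<n$, and $|\beta(y_t,f_{\xi_s})-\delta_{st}|<\eta_n$ if $|s|=n$.
\item[(v)] $|\beta(y_s,w_t)-\beta(y_s,f_\xi)|<\eta_n$ if $|s|\le n$ and $\xi\in O_t$.
\item[(vi)] All points of $O_t$ have the same $(n,N_n')$-type.
\end{enumerate}
At stage $n$ we pick distinct points $\xi_t\in O_{t^-}$, reading $O_{t^-}=\Xi$ if $n=0$, and then $N_n$ as in (ii). We apply Lemma \ref{l:mazur} to the sequence $(U_{h_{\xi_t}^{\le n}}e_m)_m$ and to $h_{\xi_t}\in Y^{**}$. By (c) and (d) of Definition \ref{d:system}, the inequalities in (iv) define a weak$^*$ neighborhood of $h_{\xi_t}$. So we obtain $y_t$ and $\mu_t$ as in (iii) and (iv).

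Next we apply the same lemma to $(P_mf_{\xi_t}^{\le n})_m$ and to $f_{\xi_t}\in W^{**}$. We obtain $w_t$ and $\nu_t$ as in (iii), such that (v) holds for $\xi=\xi_t$. Finally, we take $N_n'$ beyond the supports of the new weights, and we let $O_t\subset O_{t^-}$ be an open neighborhood of $\xi_t$ on which (v) and (vi) hold.

On finitely supported vectors we now define
\[
\widetilde Ae_t=y_t,\qquad Dp_t=w_t.
\]
Thus $De_t^*=w_t-w_{t^-}$, with the convention $w_{\emptyset^-}=0$.

\smallskip
\emph{Step 3: $\widetilde A$ is bounded.} Fix a node $r$, and let $n=|r|$. Put $A_re_t=U_{h_{\xi_t}^n}\mu_t$ if $t\succeq r$, and $A_re_t=0$ otherwise. By (i) and (vi), for $t\succeq r$ we have
\[
h_{\xi_t}^n=\sum_{i=1}^ma_i\s_{i,t}^{**},
\]
where $m$ and $a=(a_i)_i$ do not depend on $t$, and
\begin{equation}\label{eq:coherent}
\s_{i,t}|N_{|s|}'=\s_{i,s}|N_{|s|}'\qquad(r\preceq s\preceq t).
\end{equation}
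For a fixed value of $|t|$ the branches $\s_{i,t}$ are pairwise distinct, because the $h_\xi$ have disjoint supports. By (ii), $N_{|t|}$ separates them.

Choose any numbers $l_t\in(N_{|t|},N_{|t|}']$, and put $\phi(i,t)=\s_{i,t}|l_t$. We claim that \eqref{eq:embedding} holds on the cone above $r$. If $s\preceq t$, then $\phi(i,s)\preceq\phi(i,t)$ by \eqref{eq:coherent}. Conversely, let $\phi(i,s)\preceq\phi(j,t)$. Then $|s|\le|t|$. If $t'\preceq t$ has length $|s|$, then by \eqref{eq:coherent} the branches $\s_{j,t'}$ and $\s_{i,s}$ agree up to $N_{|s|}$. Hence $j=i$ and $t'=s$, which proves the claim.

Now choose each $l_t$ at random with law $\mu_t$, and average. Since restriction to a cone is a contraction, Lemma \ref{l:tree}(a) gives $\|A_r\|\le\|h_{\xi_r}^n\|$. By (iii), $\widetilde A=\sum_rA_r+\sum_te_t^*\otimes z_t$ with $\|z_t\|<\eta_{|t|}$. Therefore
\begin{equation}\label{eq:close}
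\|\widetilde A-A_\emptyset\|\le\sum_{n\ge1}2^n\cdot2\eta_{n-1}+\sum_{n\ge0}2^n\eta_n<7\eta.
\end{equation}
The adjoint of each summand maps $\B$ into $\B$; for $A_r$ this holds because every $A_r^*e_u^*$ is finitely supported. So $\widetilde A$ is weak$^*$ continuous.

\smallskip
\emph{Step 4: $D$ is bounded.} For $|r|=n$, put $D_rp_t=P_{\nu_t}f_{\xi_t}^n$ if $t\succeq r$, and $D_rp_t=0$ otherwise. For $t\succeq r$ we have $f_{\xi_t}^n=b+\sum_ic_i\tau_{i,t}^*$, where $b$ and $c=(c_i)_i$ do not depend on $t$. Since the $Vf_\xi$ have disjoint supports, the argument of Step 3 shows that $\phi(i,t)=\tau_{i,t}|l_t$ satisfies \eqref{eq:embedding}. By (ii), $D_rp_t$ is the average of $b+\sum_ic_ip_{\phi(i,t)}$ when $l_t$ has law $\nu_t$.

The vector $b$ cancels in $D_re_t^*$ for $t\succ r$. So $D_r$ is the sum of the rank-one operator $e_r\otimes P_{\nu_r}f_{\xi_r}^n$ and an average of operators as in Lemma \ref{l:tree}(b), acting on the cone above $r$. As $\|c\|_2=\|Vf_{\xi_r}^n\|$, we get
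\[
\|D_r\|\le(1+\sqrt2)\|f_{\xi_r}^n\|,
\]
and hence $\sum_r\|D_r\|<\infty$. By (iii), $\|(D-\sum_rD_r)e_t^*\|\le9\eta_{|t|}$, which is summable over $\Tree$. Thus $D$ is bounded.

\smallskip
\emph{Step 5: proof of (1) and (2).} Let $\gamma_{st}=\beta(y_s,w_t-w_{t^-})-\delta_{st}$ and $n=\max(|s|,|t|)$. If $|s|>|t|$, then $|\gamma_{st}|\le2\eta_n$ by (iv). If $|s|=|t|$, then $|\gamma_{st}|\le3\eta_n$ by (iv) and (v). If $|s|<|t|$, we apply (v) to $t$ and to $t^-$, both times with $\xi=\xi_t$, and get $|\gamma_{st}|\le\eta_n+\eta_{n-1}=9\eta_n$. Hence
\[
\sum_{s,t}|\gamma_{st}|\le\sum_{n\ge0}4^{n+1}\cdot9\eta_n=72\eta.
\]
The operator $G$ on $JT$ defined by $(Gx)(b)=\beta(\widetilde Ax,Db)$ equals $\Id+\sum_{s,t}\gamma_{st}e_s^*\otimes e_t$. It is weak$^*$ continuous, and $\|G-\Id\|\le72\eta<1$. So $A=\widetilde AG^{-1}$ satisfies (1).

We have $D^{**}\s^*=w^*\text{-}\lim_nw_{\s|n}$. By (iii), $|w_t(e_u)-f_{\xi_t}(e_u)|<2\eta_{|t|}$ whenever $|u|\le N_{|t|}$. Hence the bounded sequence $(f_{\xi_{\s|n}})_n$ has the same weak$^*$ limit, which proves (2).

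\smallskip
\emph{Step 6: proof of (3).} We use the notation of Step 3 with $r=\emptyset$, so that $|\,\|a\|_2-1|<\eta$. Let $\psi(i,t)$ be the longest common initial part of $\s_{i,t0}$ and $\s_{i,t1}$. It extends $\s_{i,t}|N_{|t|}'$ and has length less than $N_{|t|+1}$. Put
\[
I(i,t)=\{u:\psi(i,t^-)\prec u\preceq\psi(i,t)\},
\]
reading $\psi(i,\emptyset^-)=\s_{i,\emptyset}|N_0$. This segment contains $\s_{i,t}|l$ for all $l\in(N_{|t|},N_{|t|}']$. The first nodes of $I(i,t0)$ and $I(i,t1)$ are the two successors of the last node of $I(i,t)$. So the $I(i,t)$ are pairwise disjoint, and for fixed $i$ their union over a segment of nodes $t$ is a segment. Different values of $i$ give subsets of disjoint cones. As in Lemma \ref{l:tree}(b), but now without overlaps, the weak$^*$ continuous operator
\[
C_0x=\|a\|_2^{-1}\sum_t\sum_ia_iI(i,t)^*(x)\,e_t
\]
has norm at most $1$. Moreover $C_0A_\emptyset=\|a\|_2\,\Id$. By \eqref{eq:close}, $\|\widetilde A\|\le1+8\eta$ and $\|C_0\widetilde A-\Id\|\le8\eta$. Thus (3) holds with $C=G(C_0\widetilde A)^{-1}C_0$ if $\eta$ is small enough.
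\end{proof}

\subsection{The factorization theorem}

\begin{proof}[Proof of Theorems \ref{th:operators} and \ref{th:spaces}]
Part (1) follows from Proposition \ref{p:l2}. The conditions in (2)--(4) are necessary because $R$ is a functor that preserves embeddings, $R(\ell_2^F(J))\simeq R(\ell_2^F(J^*))\simeq\ell_2(F)$, and $R(JT)\simeq R(\B)\simeq\ell_2(\Gamma)$.

Assume now that $R(T)$ satisfies the condition in (2), (3) or (4), and let $E$ be $J_*^n$, $\ell_2(J_*)$ or $\B$ accordingly. Let $q_1$ and $q_2$ be the operators given by Lemma \ref{l:cover} for $X$ and $Z^*$, and consider the form $(u,v)\mapsto(q_2v)(Tq_1u)$. By facts (a) and (c) of Section 3, the operator of $\partial$ of this form is $R(T)R(q_1)$ followed by an embedding. Since $R(q_1)$ is onto, it satisfies the same condition as $R(T)$. So does its adjoint, as all the spaces involved are isomorphic to Hilbert spaces.

If $X,Z\in\Odd$, the form is defined on a product $Y\times W$. It reproduces $E$ by Proposition \ref{p:J}, or by Lemma \ref{l:system} and Proposition \ref{p:main}. With the resulting operators $A,D$ and with $C=(q_2D)^*|_Z$, we have $CTq_1A=\Id_{E^*}$.

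If $X,Z\in\Even$, the form is defined on a product $W\times Y$, and we apply the same results after interchanging the variables. With $C=(q_2A)^*|_Z$, the operator $CTq_1D$ is the canonical embedding $E\to E^{**}$. In particular, $T$ is an isomorphism on a copy of $E$. In cases (2) and (3), $E$ is complemented in $E^{**}$, so $T$ factors $E$, and we recall that $J_*\simeq J^*$.

Finally, suppose in case (4) that $Z\in\Even$ is separable. By Lemma \ref{l:separable}, $Z$ is a quotient of a subspace of $\B$, so it embeds into a quotient $\B/N$. We may replace $Z$ by $\B/N$, and take for $q_2$ the natural isometry of $Y=N^\perp$ onto $Z^*$. The weak$^*$ continuity of $A$ then shows that $C$ takes values in $\B$. Hence $T$ factors $\B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}(1)]
The space $R(Y)$ is non-separable. Take $q:W\to Y^*$ as in Lemma \ref{l:cover}, and put $\beta(y,w)=(qw)(y)$. Then $\partial\beta$ has non-separable range. Lemma \ref{l:system} and Proposition \ref{p:main}(3) give weak$^*$ continuous operators $A,C$ on $JT$, with norms as close to $1$ as we wish, such that $A(JT)\subset Y$ and $CA=\Id$. We take the subspace $A(JT)$ and the projection $AC$.
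\end{proof}

\section{Subspaces of $JT^*$ and limits of the classification}

In this section we prove Theorem \ref{th:dual} and the second part of Theorem \ref{th:sharp}.

\subsection{Non-separable subspaces of $JT^*$}

\begin{remark}\label{r:hilbert}
An operator $M:\ell_2(\Gamma)\to JT^*$ vanishes on all but countably many unit vectors, because each $M^*e_t$ has countable support. Hence $\B$ is not complemented in its bidual, and so no copy of $\B$ is complemented in a dual space. Thus separability cannot be omitted in the last assertions of Theorems \ref{th:spaces} and \ref{th:operators}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:dual}(1) and (2)]
For (1), apply Theorem \ref{th:operators}(2) to the inclusion of $X$. In (2) the condition is clearly necessary, and for separable $X$ it is sufficient by Theorem \ref{th:spaces}(4).

If $X$ is non-separable, choose a separable subspace $X_0\subset X$ whose unit ball is weak$^*$ dense in that of $X$. The inclusion of $X_0$ extends to a weak$^*$ continuous operator $X_0^{**}\to JT^*$, whose range contains $X$ by compactness. So $X_0^{**}$ is non-separable, and $X_0$ contains $\B$.
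\end{proof}

The next two propositions give the rest of the theorem.

\begin{proposition}\label{p:compact}
Suppose that a subspace $X$ of $JT^*$ contains a weak$^*$ compact set $K$ which is not norm separable. Then $X$ contains a copy of $JT^*$ which is the range of a weak$^*$ continuous projection on $JT^*$.
\end{proposition}
\begin{proof}
For some $\e>0$, the metrizable compact space $K$ contains an uncountable set, without weak$^*$ isolated points, whose elements are at mutual distances greater than $\e$. The norm is weak$^*$ lower semicontinuous, so the usual dyadic construction yields a Cantor set in $K$ with the same separation property. We replace $K$ by this set and fix a non-atomic Borel probability $\lambda$ on it.

The functions $g\mapsto\s^{**}(g)$ are Borel, and $\sum_\s\int|\s^{**}(g)|^2\,d\lambda(g)<\infty$. So there is a countable set $\Delta$ such that $\s^{**}=0$ almost everywhere for each $\s\notin\Delta$. For $g\in K$ put $k(g)=Vg|_{\Gamma\setminus\Delta}$. Given a countable set of branches, $k(g)$ vanishes on it for almost every $g$. On the other hand, $k(g)=0$ for only countably many $g\in K$, because $V^{-1}(\ell_2(\Delta))$ is separable. By induction we obtain $g_\xi\in K$, $\xi<\omega_1$, such that the vectors $k_\xi=k(g_\xi)$ are non-zero and have disjoint supports.

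Put $v_\xi=Vg_\xi|_\Delta$. Choose a countable $\Xi_0\subset\omega_1$ such that the pairs $(g_\xi,v_\xi)$ with $\xi\in\Xi_0$ are dense among all these pairs in $(K,w^*)\times(\ell_2(\Delta),\|\cdot\|)$. Let
\[
\Xi=\omega_1\setminus\Xi_0,\qquad X_0=[g_\xi:\xi\in\Xi_0],\qquad\Delta'=\Delta\cup\bigcup_{\xi\in\Xi_0}\supp k_\xi.
\]
Let $\iota$ be the embedding \eqref{eq:iota} associated with $\Delta'$. We put $Y=JT$, $W=\iota(X_0)$ and $\beta(x,\iota g)=g(x)$.

For $\xi\in\Xi$, take distinct $\xi_n\in\Xi_0$ with $(g_{\xi_n},v_{\xi_n})\to(g_\xi,v_\xi)$. Then $Vg_{\xi_n}=v_{\xi_n}+k_{\xi_n}\to v_\xi$ weakly. Hence $\iota g_{\xi_n}$ converges weak$^*$ to
\[
f_\xi=\Theta(g_\xi-\Lambda v_\xi)+\Psi v_\xi\in W^{**},
\]
and $\beta(\cdot,f_\xi)=g_\xi$. The vector $Vf_\xi$ is $k_\xi$ with each branch $\s$ replaced by $0\s$, so these vectors have disjoint supports. Put $h_\xi=k_\xi/\|k_\xi\|^2$. This functional annihilates $X_0$, because $\supp k_\xi$ misses $\Delta'$, and $h_\xi(g_\zeta)=\delta_{\xi\zeta}$. Thus $(h_\xi,f_\xi)_{\xi\in\Xi}$ is a system for $\beta$.

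Take $A,D$ from Proposition \ref{p:main}, and define $C$ on $JT$ by $(Cx)(b)=\beta(x,Db)$. Since $CA=\Id$, the operator $C^*$ is an isomorphism of $JT^*$ onto the range of the projection $(AC)^*$. For $b\in\B$ we have $C^*b=\iota^{-1}Db\in X$. By Proposition \ref{p:main}(2), $C^*\s^*=\beta(\cdot,D^{**}\s^*)$ is a weak$^*$ limit of vectors $g_\xi$, so it lies in $K$. As $\B$ and the $\s^*$ span a dense subspace of $JT^*$, we conclude that $C^*(JT^*)\subset X$.
\end{proof}

\begin{proposition}
Every copy of $JT^*$ in $JT^*$ contains a weak$^*$ compact set which is not norm separable. There is a subspace of $JT^*$ of density $\mathfrak c$ which contains no such set.
\end{proposition}
\begin{proof}
Let $U:JT^*\to JT^*$ be an isomorphic embedding, and define $C$ on $JT$ by $(Cx)(b)=(Ub)(x)$ for $b\in\B$. The operator $U-C^*$ vanishes on $\B$, so it factors through $V$. By Remark \ref{r:hilbert}, $U\s^*=C^*\s^*$ for all but countably many $\s$, and hence for all $\s$ in some Cantor set $\Gamma_0\subset\Gamma$. The map $\s\mapsto\s^*$ is weak$^*$ continuous, and $\|\s^*-\tau^*\|\ge1$ for $\s\ne\tau$. So $\{U\s^*:\s\in\Gamma_0\}$ is weak$^*$ compact and not norm separable.

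For the second claim, let $\Sigma\subset\Gamma$ be a Bernstein set. It has cardinality $\mathfrak c$ and contains no Cantor set. The space $V^{-1}(\ell_2(\Sigma))$ has density $\mathfrak c$. If $K$ is a weak$^*$ compact subset of it, then
\[
\Delta=\{\s\in\Gamma:\lim_ng(e_{\s|n})\ne0\text{ for some }g\in K\}
\]
is an analytic subset of $\Sigma$. By the perfect set theorem \cite[Theorem 29.1]{Ke}, $\Delta$ is countable. Hence $K\subset V^{-1}(\ell_2(\Delta))$ is norm separable.
\end{proof}

\subsection{Reflexive complements}
We use a theorem of Gonz\'alez, Saksman and Tylli \cite[Theorem 2.6]{GST}. It states in particular that if $S$ is an operator on $\ell_2(J)$, and $(a_{ij})$ is the matrix of $R(S)$ on $R(\ell_2(J))=\ell_2$, then the matrix $(|a_{ij}|)$ has norm at most $\|S\|$ on $\ell_2$.

\begin{proof}[Proof of Theorem \ref{th:sharp}(2)]
If $\dim R(X)=n$, Theorem \ref{th:spaces} gives $X\simeq J^n\oplus Z$, and then $R(Z)=0$.

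For the examples, let $\Omega_n=\{-1,1\}^n$ carry the uniform probability, and let $H_n\subset L_2(\Omega_n)$ be the span of the coordinate functions $r_1,\dots,r_n$. Let $X_1$ be the $\ell_2$-sum of the spaces
\[
\Big\{\sum_{i=1}^nr_ix_i:x_i\in J\Big\}\subset L_2(\Omega_n;J),\qquad n\ge1,
\]
and let $X_2=X_1\oplus JT$. The space $X_1$ is a subspace of $\ell_2(J)$, which is isometric to a complemented subspace of $JT$. So both $X_1$ and $X_2$ embed into $JT$. The space $R(X_1)$ is identified with the $\ell_2$-sum of the $H_n$.

Suppose that $X_1$ or $X_2$ is a quotient of $JT\oplus Z$ with $Z$ reflexive. Then there is $S:JT\to X_1$ with $R(S)$ onto. Let $M_n:\ell_2(\Gamma)\to H_n$ be the $n$th coordinate of $R(S)$. By the open mapping theorem there is $c>0$, independent of $n$, with $\|M_n^*u\|\ge c\|u\|$ for $u\in H_n$. Hence
\begin{equation}\label{eq:HS}
\sum_{\s\in\Gamma}\|M_n\s^{**}\|_2^2=\sum_{i=1}^n\|M_n^*r_i\|^2\ge c^2n.
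\end{equation}

Let $\s_1,\dots,\s_m$ be distinct branches. Their tails beyond a separating level span an isometric copy of the $\ell_2$-sum of $m$ copies of $J$. We apply the quoted theorem to the $n$th coordinate of the restriction of $S$ to this copy. For all $\alpha_j\ge0$ it gives
\[
\Big\|\sum_j\alpha_j|M_n\s_j^{**}|\Big\|_{L_2(\Omega_n)}\le\|S\|\,\|\alpha\|_2.
\]
The left side is at least $\sum_j\alpha_j\|M_n\s_j^{**}\|_1$, and $\|u\|_2\le\sqrt3\|u\|_1$ on $H_n$ by Khintchine's inequality. It follows that $\sum_\s\|M_n\s^{**}\|_2^2\le3\|S\|^2$. This contradicts \eqref{eq:HS} for large $n$.
\end{proof}

Two natural problems are not settled by our arguments.

\begin{question}
(i) What is the infimum of the constants $c$ such that every subspace of $\B$ with non-separable bidual contains a $c$-isomorphic copy of $\B$?

(ii) Let $K\subset\Gamma$ be countable and closed. Which subspaces of $JT$ contain a copy of $[e_{\s|n}:\s\in K,\ n\in\N]$ when $K$ has infinite Cantor--Bendixson rank?
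\end{question}

\begin{thebibliography}{99}

\bibitem{AI} I. Amemiya and T. Ito, \emph{Weakly null sequences in James spaces on trees}, Kodai Math. J. \textbf{4} (1981), 418--425.

\bibitem{An1} A.D. Andrew, \emph{Spreading basic sequences and subspaces of James' quasi-reflexive space}, Math. Scand. \textbf{48} (1981), 109--118.

\bibitem{An2} A.D. Andrew, \emph{The Banach space $JT$ is primary}, Pacific J. Math. \textbf{108} (1983), 9--17.

\bibitem{AAK} D. Apatsidis, S.A. Argyros and V. Kanellopoulos, \emph{On the subspaces of $JF$ and $JT$ with non-separable dual}, J. Funct. Anal. \textbf{254} (2008), 632--674.

\bibitem{AGM} S.A. Argyros, M. Gonz\'alez and P. Motakis, \emph{Embedding $\ell_2$ and $J$ into subspaces of $JT$ and $JT^*$}, arXiv:2603.17886 (2026).

\bibitem{AM} S.A. Argyros and P. Motakis, \emph{Explicitly defined norms on $JT_*$ spaces}, arXiv:2609.31276 (2026).

\bibitem{Ca} P.G. Casazza, \emph{James' quasi-reflexive space is primary}, Israel J. Math. \textbf{26} (1977), 294--305.

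\bibitem{Do} P. Dodos, \emph{Operators whose dual has non-separable range}, J. Funct. Anal. \textbf{260} (2011), 1285--1303.

\bibitem{GST} M. Gonz\'alez, E. Saksman and H.-O. Tylli, \emph{Representing non-weakly compact operators}, Studia Math. \textbf{113} (1995), 265--282.

\bibitem{James} R.C. James, \emph{A separable somewhat reflexive Banach space with nonseparable dual}, Bull. Amer. Math. Soc. \textbf{80} (1974), 738--743.

\bibitem{Ke} A.S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, New York, 1995.

\bibitem{LS} J. Lindenstrauss and C. Stegall, \emph{Examples of separable spaces which do not contain $\ell_1$ and whose duals are non-separable}, Studia Math. \textbf{54} (1975), 81--105.

\bibitem{St} C. Stegall, \emph{The Radon--Nikodym property in conjugate Banach spaces}, Trans. Amer. Math. Soc. \textbf{206} (1975), 213--223.

\bibitem{Yang} K.-W. Yang, \emph{The generalized Fredholm operators}, Trans. Amer. Math. Soc. \textbf{216} (1976), 313--326.

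\end{thebibliography}

\end{document}
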